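# Sharp soundness and a polynomial inverse theorem for the Diamond test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westover, Yu and Zheng proved that a function $f:[n]^d\to\mathbb F_2$ rejected by the Diamond test with probability $\varepsilon$ is $C_n\varepsilon$-close to a direct sum. We determine the exact alphabet-independent bound for $\varepsilon\le 1/8$: the distance is at most $(1-\sqrt{1-8\varepsilon})/4$, and this is attained. We also analyze the test when it accepts with only a small advantage $\eta$. In that regime we obtain correlation $\eta^6/\sqrt2$ with a product function times a function of degree $O(\log(1/\eta))$. The previous correlation bound was doubly exponentially small.

## 1. Introduction

Let $\Omega=\Omega_1\times\dots\times\Omega_d$ be a product of finite probability spaces with full support, and let $\Gamma$ be a finite abelian group. A *direct sum* is a function $\Omega\to\Gamma$ of the form $\sum_i f_i(x_i)$.

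The *Diamond test* samples independent points $a,b\in\Omega$. It exchanges $a_i$ and $b_i$ with probability $1/2$, independently for each $i$, to obtain $a',b'$. It accepts $f$ if
$$f(a)+f(b)=f(a')+f(b').$$
Write $\varepsilon(f)$ for the rejection probability, and $\delta(f)$ for the minimum of $\Pr[f\ne g]$ over direct sums $g$.

### Previous results

**High acceptance.** Dinur and Golubev [DG] proposed the test for $\Gamma=\mathbb F_2$. Westover, Yu and Zheng [WYZ] proved $\delta\le C_n\varepsilon$ on $[n]^d$ and asked whether the dependence on $n$ can be removed. Four-query direct sum tests whose soundness is optimal up to an absolute constant factor were given in [DG] and, for all abelian groups, by Bogdanov and Prakriya [BP].

**Low acceptance.** Bhangale, Khot, Liu and Minzer [BKLM, Theorem 4] treated functions $f:\Sigma^d\to\mathbb F_p$ accepted with probability $1/p+\eta$. They showed that a nontrivial character of $f$ correlates with a product function times a low-degree function. Their degree is $\exp(\eta^{-O(1)})$ and their correlation is $\exp(-\exp(\eta^{-O(1)}))$, with constants that may depend on the alphabet.

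**The product test.** The bias of the Diamond test equals the acceptance probability of the quantum product test of Harrow and Montanaro [HM] on the vector $(-1)^f$. The exact soundness of that test, measured by overlap with unit product vectors, is due to Soleimanifar and Wright [SW] for overlap at least $1/2$, and to Beckey, Jeronimo and Wu [BJW] in general.

Running their induction over the reals and taking the sign of the resulting product vector already gives $\delta\le4\varepsilon$. For $\varepsilon\le1/8$ it gives twice the bound of Theorem 1. So we do not claim the existence of an absolute constant as our contribution.

### New results

**Theorem 1 (exact soundness).** If $f:\Omega\to\mathbb F_2$ has $\varepsilon=\varepsilon(f)\le1/8$, then
$$\delta(f)\le\frac{1-\sqrt{1-8\varepsilon}}4=\varepsilon+2\varepsilon^2+O(\varepsilon^3).$$
For every $d\ge2$, equality is attained on uniform grids $[n]^d$ for a dense set of values $\varepsilon\in[0,1/8]$, including $1/8$.

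In particular $\delta\le2\varepsilon$ when $\varepsilon\le1/8$. Since $\delta\le1/2$, we also have $\delta\le4\varepsilon$ for every $f$.

To state the second result, define as in [BKLM]
$$\operatorname{sw}(F)=\mathbb E\big[F(a)F(b)\overline{F(a')F(b')}\big]\qquad(F:\Omega\to\mathbb C).$$
A *unimodular product* is a function $P(x)=\prod_iP_i(x_i)$ with $|P_i|\equiv1$. A function has *degree* at most $k$ if it is a sum of functions of at most $k$ coordinates each. Let $W_k(G)$ be the squared norm of the degree-$k$ part of $G$ in the orthogonal (Efron–Stein) decomposition, and put $\operatorname{Stab}_t(G)=\sum_kt^kW_k(G)$. Throughout, $\rho=2^{-1/15}$.

**Theorem 2 (polynomial inverse theorem).** If $F:\Omega\to\mathbb C$ satisfies $|F|\le1$, then
$$\operatorname{sw}(F)^{12}\le\max_P\operatorname{Stab}_\rho(F\overline P)\le\operatorname{sw}(F)^{1/30},$$
where $P$ ranges over unimodular products.

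**Corollary 3.** Suppose $f:\Omega\to\Gamma$ is accepted with probability at least $1/|\Gamma|+\eta$, where $\eta>0$. Then there are a nontrivial character $\chi$ of $\Gamma$, a unimodular product $P$, and a function $L$ with $\|L\|_2=1$ such that
$$\deg L\le15+180\log_2(1/\eta),\qquad \big|\mathbb E[\chi(f)\,\overline{LP}]\big|\ge\eta^6/\sqrt2 .$$

None of these bounds depends on the dimension, the alphabets, the measures or the group. The degree in Corollary 3 is optimal up to a constant factor (Section 5).

We have not optimized the exponents in Theorem 2, and we do not determine the exact distance bound for $1/8<\varepsilon<1/4$. From $\varepsilon=1/4$ on, no nontrivial distance bound exists.

## 2. Preliminaries

Put $H_i=L^2(\Omega_i)$, $H_A=\bigotimes_{i\in A}H_i$ and $H=H_{[d]}$. An empty tensor product is the scalar field. Unmarked vector norms are $L^2$ norms.

On $H\otimes H$, let $\mathrm{Swap}_i$ exchange the two copies of coordinate $i$. The operators $\Pi_i=(I+\mathrm{Swap}_i)/2$ are commuting orthogonal projections. Put $\Pi_A=\prod_{i\in A}\Pi_i$ and $\Pi=\Pi_{[d]}$. Expanding the product gives
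$$\operatorname{sw}(F)=\|\Pi(F\otimes F)\|^2=\mathbb E_{S\subseteq[d]}\sum_j\lambda_j(F,S)^4. \tag{1}$$
Here $S$ is uniform, and $\lambda_j(F,S)$ are the singular values of $F\in H_S\otimes H_{S^c}$.

For $f:\Omega\to\mathbb F_2$, put $F=(-1)^f$ and $\gamma=1-2\delta(f)$. Then $\operatorname{sw}(F)=1-2\varepsilon(f)$, and $\gamma$ is the largest correlation of $F$ with a $\pm1$-valued product function. By multilinearity,
$$|\langle F,P\rangle|\le\gamma\|P\|_\infty\quad\text{for every real product function }P. \tag{2}$$

## 3. Proof of Theorem 1

All spaces in this section are real. We first find a unit product vector correlated with $F$. The main work is to round it to a direct sum without loss.

### 3.1 A basis of product vectors

The first lemma is the induction of [SW, BJW], in the form we need.

**Lemma 4.** For every $F\in H$ there is an orthonormal basis $(u^\ell)$ of $H$, consisting of product vectors, with
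$$2\operatorname{sw}(F)-\|F\|^4\le\sum_\ell\langle F,u^\ell\rangle^4 .$$

*Proof.* For $d=0$ this is an equality. For $d\ge1$, use a singular value decomposition to write $F=\sum_ke_k\otimes F_k$, where $(e_k)$ is an orthonormal basis of $H_1$ and the $F_k$ are pairwise orthogonal. Then
$$\Pi_1(F\otimes F)=\sum_k e_k^{\otimes2}\otimes F_k^{\otimes2}+\frac12\sum_{k<l}(e_k\otimes e_l+e_l\otimes e_k)\otimes(F_k\otimes F_l+F_l\otimes F_k).$$
These terms remain orthogonal after the other projections are applied. Hence
$$\operatorname{sw}(F)\le\sum_k\operatorname{sw}(F_k)+\sum_{k<l}\|F_k\|^2\|F_l\|^2 .$$
Equivalently, $2\operatorname{sw}(F)-\|F\|^4\le\sum_k(2\operatorname{sw}(F_k)-\|F_k\|^4)$. Apply induction to each $F_k$ and tensor its basis with $e_k$. ∎

### 3.2 Two rounding lemmas

We write each factor of a product vector as the midpoint of two vectors, one controlled in $L^\infty$ and the other in $L^1$.

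**Lemma 5.** For every unit vector $u\in H_i$ there is $h\perp u$ such that $v=\|h\|^2$ satisfies
$$\|u+h\|_\infty\|u-h\|_1\le1-v,\qquad 1+v\le\|u\|_1^{-2},\qquad v<1.$$

*Proof.* Multiplying by signs, we may assume $u\ge0$. By continuity there is $t>0$ such that $p=\min(2u,t)$ satisfies $\mathbb E[up]=1$. Put $h=p-u$, so that $h\perp u$. The function $u-h=2u-p$ is nonnegative, and it vanishes unless $p=t$. Thus
$$\|u+h\|_\infty\|u-h\|_1\le t\,\mathbb E[u-h]=\langle u+h,u-h\rangle=1-v .$$
Neither $u+h$ nor $u-h$ is zero, so $v<1$.

As a function of $u$, the value $p$ is nondecreasing and $p/u$ is nonincreasing. So for an independent copy $(\tilde u,\tilde p)$ of $(u,p)$,
$$(p-\tilde p)(u\tilde p-\tilde up)\ge0,\qquad(p-\tilde p)(u-\tilde u)\ge0.$$
Taking expectations gives $\mathbb E u\cdot\mathbb Ep^2\le\mathbb Ep$ and $\mathbb Eu\cdot\mathbb Ep\le1$. Hence $1+v=\mathbb Ep^2\le(\mathbb Eu)^{-2}$. ∎

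**Lemma 6.** For $i$ in a finite set $J$, let $u_i$ be a unit vector, and let $h_i\perp u_i$ have $v_i=\|h_i\|^2<1$. Write
$$w=\bigotimes_i u_i,\qquad\bigotimes_i(u_i\pm h_i)=\mathcal E\pm\mathcal O,$$
where $\mathcal E$ and $\mathcal O$ collect the terms with an even and an odd number of factors $h_i$. Put
$$R=\prod_i(1+v_i),\quad c=1-\prod_i(1-v_i),\quad r=\|\mathcal E-w\|,\quad o=\|\mathcal O\|^2 .$$
Suppose $R\le2$. Then $w$, $\mathcal E-w$ and $\mathcal O$ are pairwise orthogonal, and:

1. $o=c+r^2$, $\;2r^2\le c(R-1)\le c$, $\;r^2\le\frac14$, and $o^2\le\frac98c(R-1)$.
2. $\langle\mathcal O,w'\rangle^2\le c$ for every unit product vector $w'$.

*Proof.* The terms of the expansion are pairwise orthogonal. The term using $h_i$ exactly for $i\in S$ has squared norm $v_S=\prod_{i\in S}v_i$. So $1+r^2+o=R$ and $1+r^2-o=1-c$. That is,
$$o=c+r^2,\qquad R-1=c+2r^2.$$
Since $R(1-c)=\prod_i(1-v_i^2)\le1$, we get $2r^2=R-1-c\le c(R-1)\le c$. Therefore $4r^2\le c+2r^2\le1$, and $o^2=c(R-1)+r^4\le\frac98c(R-1)$. This proves part 1.

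For $A\subseteq J$, let $\mathcal E_A,\mathcal O_A$ be the corresponding vectors on the coordinates in $A$. Then
$$\mathcal O=\mathcal O_A\otimes\mathcal E_{J\setminus A}+\mathcal E_A\otimes\mathcal O_{J\setminus A}$$
is a singular value decomposition. Its squared singular values are $t_A$ and $o-t_A$, where $t_A$ is the sum of $v_S$ over all $S$ with both $|S|$ and $|S\cap A|$ odd. Since $o=c+r^2$, it suffices to find $A$ with $r^2\le t_A\le c$.

Fix $i$, and use primes for the quantities belonging to $J\setminus\{i\}$. We have $R'-1\le2/(1+v_i)-1\le1-v_i$ and $c'\le o'$. By part 1,
$$r^2=r'^2+v_io'\le(1-v_i)o'+v_io'=o'.$$
Thus $t_{\{i\}}=o-o'\le c$. If some $t_{\{i\}}$ is at least $r^2$, we are done.

Otherwise, build $J$ from the empty set one element at a time. Adding $i$ increases $t_A$ by at most $t_{\{i\}}<r^2$, because every newly counted $S$ has odd size and contains $i$. We have $t_\emptyset=0$ and $t_J=o\ge r^2$. So the first $A$ with $t_A\ge r^2$ has $t_A\le2r^2\le c$. ∎

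### 3.3 The upper bound

We may assume $|\Omega|>1$. Let $F=(-1)^f$ and $\gamma_0=(1+\sqrt{1-8\varepsilon})/2$, so that $\gamma_0(1-\gamma_0)=2\varepsilon$. We must show $\gamma\ge\gamma_0$.

**Step 1: the slack in Lemma 4.** Let $u,u'$ be the two basis vectors of Lemma 4 whose coefficients are largest in absolute value. Choose signs so that
$$\langle F,u\rangle=\sqrt\omega\ \ge\ \langle F,u'\rangle=\sqrt{\omega'}.$$
Put $q=1-\omega$ and $z=q-\omega'$. The remaining squared coefficients sum to $z$, and each is at most $\omega'$. Lemma 4 therefore gives
$$\tfrac12\le1-4\varepsilon\le\omega^2+\omega'^2+z\min(z,\omega')\le\omega .$$
Rearranging the middle inequality gives
$$Y:=2\varepsilon-\omega q\ \ge\ z\max(\omega',q/2). \tag{3}$$

Since $Y\ge0$ and $\omega,\gamma_0\ge1/2$, we have $q\le\gamma_0\le\omega$. Also $Y=(\omega-\gamma_0)(\gamma_0-q)$. By the AM–GM inequality, for every $c\ge0$,
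$$\omega-qc-\gamma_0(1-c)=(\omega-\gamma_0)+c(\gamma_0-q)\ge2\sqrt{cY}. \tag{4}$$
Furthermore, $z^2/2\le zq/2\le Y\le(\omega-q)^2/4$. Hence $\sqrt2\,z\le\omega-q\le\omega-z$, and so $z\le\frac49\omega$.

**Step 2: a lower bound for $\gamma$.** Write $u$ and $u'$ as products of unit vectors. Since $u\perp u'$, they are orthogonal in some coordinate. Relabel so that $u=u_1\otimes w$ and $u'=u_1'\otimes w'$ with $u_1\perp u_1'$.

Apply Lemma 5 to each factor of $w$, and adopt the notation of Lemma 6 with $J=\{2,\dots,d\}$. Since $|F|=1$, we have $\sqrt\omega\le\|u\|_1\le\|w\|_1$. Lemma 5 then gives $R\le1/\omega\le2$ and $c<1$. As $R-1\le q/\omega$ and $z\le\frac49\omega$, Lemma 6 yields
$$\omega r^2\le qc/2,\qquad 2z\,o^2\le qc. \tag{5}$$

Define $T:H_J\to H_1$ by $(Tg)(x_1)=\mathbb E_yF(x_1,y)g(y)$. Choosing the sign at each $x_1$ in (2) gives $\|T(\mathcal E+\mathcal O)\|_1\le\gamma\|\mathcal E+\mathcal O\|_\infty$. Also $\|T(\mathcal E-\mathcal O)\|_\infty\le\|\mathcal E-\mathcal O\|_1$. By Hölder's inequality and Lemma 5,
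$$\|T\mathcal E\|^2-\|T\mathcal O\|^2=\langle T(\mathcal E+\mathcal O),T(\mathcal E-\mathcal O)\rangle\le\gamma(1-c).$$
In view of (4) and $c<1$, it remains to prove
$$\Delta:=\omega-qc-\|T\mathcal E\|^2+\|T\mathcal O\|^2\le2\sqrt{cY}. \tag{6}$$

**Step 3: estimating the two norms.** The vector $u_1\otimes(\mathcal E-w)$ is orthogonal to $u$ and $u'$. Let $\xi$ be the projection of $F$ onto its span. This gives an orthogonal decomposition
$$F=\sqrt\omega\,u+\sqrt{\omega'}\,u'+\xi+\xi'.$$
Put $\alpha=\|\xi\|^2$ and $\beta=\|\xi'\|^2$, so that $\alpha+\beta=z$. By (5),
$$\|T\mathcal E\|^2\ge\langle F,u_1\otimes\mathcal E\rangle^2=(\sqrt\omega\pm r\sqrt\alpha)^2\ge\omega-\sqrt{2qc\alpha}. \tag{7}$$

Choose a unit vector $g\in H_1$ with $\|T\mathcal O\|=\langle F,g\otimes\mathcal O\rangle$. The vector $g\otimes\mathcal O$ is orthogonal to $u$ and $\xi$. By Lemma 6, $\theta=|\langle u',g\otimes\mathcal O\rangle|$ is at most $\sqrt c$. Since $\xi'\perp u'$,
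$$\|T\mathcal O\|^2\le\Big(\theta\sqrt{\omega'}+\sqrt{\beta(o-\theta^2)}\Big)^2=(\omega'+\beta)o-D^2, \tag{8}$$
where
$$D=\sqrt{\omega'(o-\theta^2)}-\theta\sqrt\beta\ \ge\ r\sqrt{\omega'}-\sqrt{\beta c}.$$

**Step 4: proof of (6).**

*Case $zc\ge\omega'r^2$.* Drop $D^2$ from (8), and use $\omega'+\beta=q-\alpha$. With (7), this gives
$$\Delta\le\sqrt{2qc\alpha}-\alpha o+qr^2 .$$
By the second inequality of (5), the right side is nondecreasing in $\alpha\in[0,z]$. Hence, by (3),
$$\Delta\le\sqrt{2qcz}-zc+\omega'r^2\le\sqrt{2qcz}\le2\sqrt{cY}.$$

*Case $zc<\omega'r^2$.* Now $r\sqrt{\omega'}\ge\sqrt{\beta c}$, so (8) gives
$$\|T\mathcal O\|^2\le\omega'c+\beta r^2+2r\sqrt{\omega'\beta c}\le qc+2r\sqrt{\omega'\beta c}.$$
By (7) and Cauchy–Schwarz,
$$\Delta\le2\sqrt c\,\Big(\sqrt{q\alpha/2}+r\sqrt{\omega'\beta}\Big)\le2\sqrt{cz\,(q/2+\omega'r^2)}.$$
Since $2r^2\le c$, the case assumption gives $z<\omega'/2$, and so $q/2<\frac34\omega'$. Also $r^2\le\frac14$. Therefore $\Delta\le2\sqrt{cz\omega'}\le2\sqrt{cY}$ by (3).

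This proves (6), and hence $\gamma\ge\gamma_0$.

### 3.4 Equality

Let $n$ be even, let $0\le k\le n/2$ be an integer, and put $p=k/n$. On $[n]^d$ take
$$f(x)=\mathbf 1[x_1\le k]\cdot\mathbf 1[x_2\le n/2].$$
The test rejects precisely when both indicators differ between $a$ and $b$, and exactly one of the first two coordinates is exchanged. So $\varepsilon=p(1-p)/2$.

Let $\sigma=(-1)^{\mathbf 1[x_2\le n/2]}$. For any $\pm1$-valued functions $P_1(x_1)$ and $Q(x_2,\dots,x_d)$,
$$|\langle F,P_1Q\rangle|\le(1-p)|\mathbb EQ|+p|\mathbb E\sigma Q|\le1-p,$$
because $|\mathbb EQ|+|\mathbb E\sigma Q|=\max_\pm|\mathbb E(1\pm\sigma)Q|\le1$. The constant function attains $1-p$. Thus $\delta=p/2=(1-\sqrt{1-8\varepsilon})/4$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

All spaces are now complex. For an operator $X$, write $X[\xi]=\langle\xi,X\xi\rangle$. Inequalities between operators refer to the positive semidefinite order.

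For a unit product vector $u=\bigotimes_iu_i$ with unit factors, let $N_u=\sum_i(I-u_iu_i^*)$, where the $i$th term acts on coordinate $i$. Then
$$t^{N_u}=\bigotimes_i\big(tI+(1-t)u_iu_i^*\big). \tag{9}$$
In particular, $t^{N_P}[F]=\operatorname{Stab}_t(F\overline P)$ for a unimodular product $P$. On two copies of the space, define
$$Z_A=\prod_{i\in A}(2I-\Pi_i)=2^{\sum_{i\in A}(I-\Pi_i)},\qquad Z=Z_{[d]} .$$

We first show that a unit vector $\phi$ with $Z[\phi\otimes\phi]$ small is concentrated near a product vector. Projecting by $\Pi_A$, for a random half $A$ of the coordinates, makes this moment small on the other half. An operator geometric mean then combines the two halves.

### 4.1 Vectors with a small exponential moment

**Lemma 7.** For $N=N_u$, the following hold on $H\otimes H$:

- (a) $(5/4)^N\otimes(1/2)^N\le Z$;
- (b) $\Pi\,\big((3/2)^N\otimes I\big)\,\Pi\le(5/4)^N\otimes(5/4)^N$;
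- (c) $\Pi\le(3/4)^N\otimes(3/2)^N$.

*Proof.* Each side is a tensor product over the coordinates of positive semidefinite operators. So it suffices to treat $d=1$.

In that case $H\otimes H$ splits into invariant subspaces: the line through $u\otimes u$, the space $u^\perp\otimes u^\perp$, and the planes spanned by $u\otimes w$ and $w\otimes u$, for $w$ in an orthonormal basis of $u^\perp$.

On the line, every side equals $1$. On $u^\perp\otimes u^\perp$, the claims follow from $5/8\le1$, $\;3/2\le25/16$ and $1\le9/8$. On each plane, (b) reads $\frac54\Pi\le\frac54I$. In both (a) and (c), the right side minus the left side on that plane is
$$\begin{pmatrix}1&-1/2\\-1/2&1/4\end{pmatrix}\ge0.\qquad∎$$

Label three copies of $H$ by $0,1,2$, and let $\Pi^{jk}$ denote $\Pi$ acting on copies $j$ and $k$. For $\phi\in H$, define the operator $M_\phi\ge0$ on $H$ by
$$M_\phi[\xi]=\|\Pi^{01}\Pi^{12}(\xi\otimes\phi\otimes\phi)\|^2 .$$
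This definition and the next lemma apply equally to any subset of the coordinates.

**Lemma 8.** For every $\phi$ there is a unit product vector $u$ with $M_\phi\le Z[\phi\otimes\phi]\,\rho^{N_u}$.

*Proof.* By homogeneity we may assume $\|\phi\|=1$. Put $K=Z[\phi\otimes\phi]$. Let $\sigma_i$ be the partial trace of $\phi\phi^*$ over all coordinates except $i$. Let $u_i$ be a unit top eigenvector of $\sigma_i$, and put $N=N_u$. Then
$$N[\phi]=\sum_i(1-\lambda_{\max}(\sigma_i))\le\sum_i(1-\operatorname{tr}\sigma_i^2)=2\sum_i(I-\Pi_i)[\phi\otimes\phi]\le2\log_2K,$$
where the last step is Jensen's inequality. A second use of Jensen gives $(1/2)^N[\phi]\ge K^{-2}$. By Lemma 7(a), $(5/4)^N[\phi]\le K^3$.

Let $\Phi=\Pi(\phi\otimes\phi)$. Applying (c) and then (b),
$$M_\phi[\xi]=\Pi^{01}[\xi\otimes\Phi]\le(3/4)^N[\xi]\cdot\big((3/2)^N\otimes I\big)[\Phi]\le K^6\,(3/4)^N[\xi].$$
Now $0\le M_\phi\le I$, and $t\mapsto t^{1/6}$ is operator monotone (Löwner–Heinz). Hence
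$$M_\phi\le M_\phi^{1/6}\le K(3/4)^{N/6}\le K\rho^N,$$
where the last step uses $(3/4)^5\le1/4$. ∎

### 4.2 The inverse theorem in $L^2$

**Proposition 9.** For every unit vector $\psi\in H$ there is a unit product vector $u$ with $\rho^{N_u}[\psi]\ge\operatorname{sw}(\psi)^6$.

*Proof.* Put $s=\operatorname{sw}(\psi)$, which is positive by (1), and let $M=M_\psi$.

**Step 1: $M[\psi]\ge s^3$.** Let $\Psi=\Pi(\psi\otimes\psi)$, a symmetric function of two points of $\Omega$. Put $v(a)=\mathbb E_b\Psi(a,b)\overline{\psi(b)}$. Then $\|v\|\ge|\langle\psi,v\rangle|=s$. With $\Theta=\psi^{\otimes3}$, the symmetry of $\Psi$ gives
$$\langle\Pi^{01}\Theta,\Pi^{01}\Pi^{12}\Theta\rangle=\langle\Psi\otimes\psi,\psi\otimes\Psi\rangle=\|v\|^2\ge s^2 .$$
Since $\|\Pi^{01}\Theta\|^2=s$, Cauchy–Schwarz gives $M[\psi]\ge s^3$.

**Step 2: one side of a partition.** For a partition $[d]=A\sqcup B$, put
$$\kappa_B=(\Pi_AZ_B)[\psi\otimes\psi]\ge s>0.$$
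We claim that
$$M\le\kappa_B\,I_A\otimes V_B, \tag{10}$$
where $V_B$ is a convex combination of operators $\rho^{N_u}$ with $u$ a unit product vector in $H_B$.

If $g_i$ is uniform on the unit sphere of $H_i$, then $\mathbb E(g_i\otimes g_i)(g_i\otimes g_i)^*$ is a positive multiple of $\Pi_i$. This standard identity is also used in [HM]. Tensoring, rescaling and applying Carathéodory's theorem, we get a finite family of vectors $g\in H_A$ with
$$\Pi_A=\sum_g(g\otimes g)(g\otimes g)^* .$$

Put $\phi_g=(g^*\otimes I_B)\psi\in H_B$. Dropping the projection $\Pi_A^{01}$ can only increase a norm, so
$$M[\xi]\le\|\Pi_B^{01}\Pi_B^{12}\Pi_A^{12}(\xi\otimes\psi\otimes\psi)\|^2=\sum_g\|\Pi_B^{01}\Pi_B^{12}(\xi\otimes\phi_g\otimes\phi_g)\|^2 .$$
That is, $M\le I_A\otimes\sum_gM_{\phi_g}$. Apply Lemma 8 to each $\phi_g$. The resulting weights satisfy $\sum_gZ_B[\phi_g\otimes\phi_g]=\kappa_B$, which proves (10).

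Symmetrically, $M\le\kappa_AV_A\otimes I_B$, where $\kappa_A=(Z_A\Pi_B)[\psi\otimes\psi]$.

**Step 3: combining the sides.** For a uniformly random partition,
$$\mathbb E\,[\Pi_AZ_B]=\prod_i\frac{\Pi_i+(2I-\Pi_i)}2=I .$$
So $\mathbb E[\kappa_A+\kappa_B]=2$, and we can fix a partition with $\kappa_A\kappa_B\le1$.

The operators $X_A=\kappa_AV_A\otimes I_B$ and $X_B=\kappa_BI_A\otimes V_B$ are positive definite and commute. Both dominate $M$, so $M^{1/2}X_A^{-1/2}$ and $X_B^{-1/2}M^{1/2}$ are contractions. Their product $M^{1/2}(X_AX_B)^{-1/2}M^{1/2}$ is then a contraction too. This is equivalent to $M\le(X_AX_B)^{1/2}$. Consequently,
$$s^3\le M[\psi]\le(X_AX_B)^{1/2}[\psi]\le\big((V_A\otimes V_B)[\psi]\big)^{1/2}.$$
Finally, $V_A\otimes V_B$ is a convex combination of operators $\rho^{N_u}$ on $H$. One of them satisfies $\rho^{N_u}[\psi]\ge s^6$. ∎

### 4.3 Making the product unimodular

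Let $|F|\le1$ with $F\ne0$. Put $s=\operatorname{sw}(F)$ and $m=\max_P\operatorname{Stab}_\rho(F\overline P)$. Proposition 9, applied to $F/\|F\|$, gives a unit product vector $u$ with
$$\rho^{N_u}[F]\ge s^6\|F\|^{-22}\ge s^6.$$

We now interpolate as in the proof of the Riesz–Thorin theorem. Let $S$ contain each coordinate independently with probability $1-\rho$. For functions $h=(h_1,\dots,h_d)$, define
$$U_h(S,x_{S^c})=\mathbb E_{x_S}\Big[F(x)\prod_{i\in S}h_i(x_i)\Big].$$
By (9), $\|U_{\overline u}\|^2=\rho^{N_u}[F]$, where the norm is taken over the random pair $(S,x_{S^c})$. Likewise,
$$\|U_{\overline P}\|^2=\operatorname{Stab}_\rho(F\overline P)\quad\text{for unimodular products }P. \tag{11}$$

For $0\le\operatorname{Re}\zeta\le1$, put $h_i^\zeta=\overline{u_i}\,|u_i|^{2\zeta-1}$, with value $0$ where $u_i=0$. The map $\zeta\mapsto U_{h^\zeta}$ is holomorphic and bounded on this strip.

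- If $\operatorname{Re}\zeta=1$, then $\|h_i^\zeta\|_1=1$ for all $i$. Hence $\|U_{h^\zeta}\|\le1$.
- If $\operatorname{Re}\zeta=0$, then $|h_i^\zeta|\le1$ for all $i$. The norm $\|U_h\|$ is convex in each $h_i$ separately, so its maximum over such $h$ is attained at unimodular functions. Hence $\|U_{h^\zeta}\|\le\sqrt m$.

The three-lines theorem at $\zeta=1/2$ gives $s^6\le\|U_{\overline u}\|^2\le\sqrt m$. This is the lower bound in Theorem 2.

### 4.4 The upper bound

Let $G=F\overline P$, so that $\operatorname{sw}(G)=s$. For uniform $S\subseteq[d]$, equation (1) gives
$$\operatorname{Stab}_{1/2}(G)=\mathbb E_S\|\mathbb E_{x_S}G\|^2\le\mathbb E_S\max_j\lambda_j(G,S)^2\le\sqrt s .$$
Since $\sum_kW_k(G)\le1$, Hölder's inequality gives $\operatorname{Stab}_\rho(G)\le\operatorname{Stab}_{1/2}(G)^{1/15}\le s^{1/30}$. This completes the proof of Theorem 2. ∎

### 4.5 Proof of Corollary 3

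The acceptance probability is $|\Gamma|^{-1}\sum_\chi\operatorname{sw}(\chi\circ f)$. So some nontrivial $\chi$ has $\operatorname{sw}(\chi\circ f)\ge\eta$. By Theorem 2, some $G=(\chi\circ f)\overline P$ has $\operatorname{Stab}_\rho(G)\ge\eta^{12}$.

Put $k=15+180\log_2(1/\eta)$. Degrees above $k$ contribute at most $\rho^k=\eta^{12}/2$ to this stability. Hence the part $G^{\le k}$ of degree at most $k$ has squared norm at least $\eta^{12}/2$. Take $L=G^{\le k}/\|G^{\le k}\|$. ∎

## 5. Limits and a further consequence

**No distance bound at $\varepsilon=1/4$.** On $\{0,1\}^d$, let $f(x)=\binom{|x|}2\bmod2$. Then
$$(-1)^f=\sqrt2\operatorname{Re}\big(e^{-\mathrm i\pi/4}\,\mathrm i^{|x|}\big)$$
is a sum of two product functions. It has rank at most two across every partition, so (1) gives $\operatorname{sw}\ge1/2$, that is, $\varepsilon(f)\le1/4$. All its Fourier coefficients have size at most $2^{(1-d)/2}$, so $\delta(f)\to1/2$ as $d\to\infty$. The conclusion of Corollary 3 therefore cannot be replaced by agreement with a direct sum.

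**Logarithmic degree is necessary.** Let $d\ge2$, let each $\Omega_i$ be the field with $n=2^\ell$ elements, and let $f=\operatorname{Tr}(x_1\cdots x_d)$. The terms $S=\emptyset$ and $S=[d]$ in (1) show that $f$ is accepted with probability at least $1/2+\eta$, where $\eta=2^{-d}$.

Let $G=(-1)^f\overline P$ for any unimodular product $P$. The product $\prod_{j\ne i}x_j$ takes each value with probability at most $d/n$. Parseval's identity for $P_i$ then gives $\|\mathbb E_{x_i}G\|^2\le d/n$. Hence
$$\sum_{k<d}W_k(G)\le\sum_i\|\mathbb E_{x_i}G\|^2\le d^2/n,$$
which tends to $0$ as $n\to\infty$. So any alphabet-independent version of Corollary 3 needs degree at least $\log_2(1/\eta)$.

**Three-wise correlations.** Let $\mu$ be a distribution on a product of three finite alphabets that is *pairwise-connected*: each of its three two-variable marginals is supported on a connected bipartite graph. Suppose that 1-bounded functions satisfy $|\mathbb E_{\mu^{\otimes d}}F_1(x)F_2(y)F_3(z)|\ge\eta$.

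Section 2.1 of [BKLM] gives the following reduction. One can write $\mu_x=\alpha\cdot\mathrm{Unif}+(1-\alpha)\nu$ with $\alpha=\Omega_\mu(1)$, in such a way that fixing each coordinate with probability $1-\alpha$ to a sample from $\nu$ produces a restriction $F_1'$ with $\mathbb E\operatorname{sw}(F_1')\ge\eta^{O_\mu(1)}$.

Apply Theorem 2 to each $F_1'$, and then use Jensen's inequality and (11). It follows that a random restriction of $F_1$, with each coordinate left free with the constant probability $\alpha(1-\rho)$, has expected squared correlation $\eta^{O_\mu(1)}$ with its best unimodular product. This is a polynomial form of the local inverse theorem [BKLM, Theorem 2], whose bound is $\exp(-\eta^{-O_\mu(1)})$. Its authors left open whether polynomial bounds hold.
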